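# Identifying Dynamic Multinomial Choice Models Without Knowing the Shock Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the shock distribution of an infinite-horizon dynamic multinomial choice model can be identified from choice data. Suppose there are at least three alternatives, utility belongs to a smooth parametric family, and the choice probabilities satisfy an observable richness condition in two continuous state variables. Then, for all shock densities outside a negligible set, an econometrician who knows nothing about the density identifies the same parameters as one who knows it up to location and scale. No exclusion restriction, special regressor, terminal action or large support is needed. Under the usual utility normalization and a rank condition, the discount factor is point identified too. The proofs rest on the gradient of Bellman's equation, from which the shock distribution is absent.

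## 1 Introduction

Dynamic discrete choice models are almost always estimated under an assumed shock distribution. The usual defense is a negative result: when utilities are unrestricted, every shock distribution fits the data (Rust 1994, Magnac and Thesmar 2002). But applied work does restrict utilities, and in static models such restrictions can identify the distribution (Matzkin 1993). Can they do so in the dynamic model of Rust (1987)?

The difficulty is a circularity. To trace out a distribution, one varies a known index and records how the choice probabilities respond. In a dynamic model the index contains a continuation value, and that value depends on the distribution being traced.

Earlier work escapes this circle in two ways (see Aguirregabiria et al. 2021 for a survey). The first is to allow only two alternatives. Norets and Tang (2014) characterize the identified set when the states are finite. Buchholz et al. (2021) obtain point identification with continuous states, linear utilities and a known discount factor. The second is to posit special state variables that shift utility but play a restricted role in the dynamics (Aguirregabiria 2010, Blevins 2014, Chen 2017). Chen's infinite-horizon theorem, the closest to ours in scope, needs choice-specific continuous variables that obey conditional independence restrictions. Norets and Shimizu (2024) estimate multinomial models by Bayesian methods, and note that the identified set is very hard to compute there. To our knowledge, point identification has remained open for the infinite-horizon multinomial model in which every state variable may drive the dynamics.

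We settle this question for generic shock densities, with a representation resembling one that Oğuz and Bray (2026) introduced to speed up estimation. They write a linear functional of the value function as a dual variable applied to the flow payoff, where the dual variable does not depend on utility. Their flow payoff still contains the shock distribution, which they take as known. We differentiate Bellman's equation in the state. The distribution then drops out, and every rival explanation of the data is indexed by finitely many numbers.

Random utility imposes infinitely many symmetry conditions on those numbers. Oğuz and Bray show that random equations exclude false parameters once they outnumber the parameters. We count equations in the same way, with the shock density supplying the randomness.

Three other ingredients are borrowed. The differentiated Bellman equation is an envelope formula, familiar from dynamic mechanism design (Pavan et al. 2014). Allen and Rehbeck (2019) use symmetry to identify static models with alternative-specific regressors. And our counting lemma is of the type used by Sauer et al. (1991).

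## 2 Model

### 2.1 Discrete Choice Preliminaries

An agent chooses from $\{1,\dots,A\}$. Put $J=A-1$. Only utility differences matter, so alternative $A$ carries no shock. The others carry a shock $e\in\mathbb R^J$ with density $g$ and distribution function $G$. Call $g$ *admissible* if it is positive almost everywhere and has a finite mean. The components of $e$ may be arbitrarily dependent.

Define the social surplus and its gradient:
$$\nu_g(v)=\int \max(0,v_1+e_1,\dots,v_J+e_J)\,g(e)\,de,\qquad \rho_g=\nabla\nu_g .$$
For admissible $g$, the surplus is continuously differentiable and strictly convex. The vector $\rho_g(v)$ lists the choice probabilities of the first $J$ alternatives when their advantages over alternative $A$ are $v$ (McFadden 1981), and $\rho_g$ is injective (Hotz and Miller 1993). Alternative $A$ has probability $G(-v)$.

The surplus can be perturbed locally in any direction. All omitted proofs are in the appendix.

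**Lemma 1.** *For a compactly supported $\psi\in C^A(\mathbb R^J)$, define*
$$\mathcal D\psi(e)=(-1)^A\big[\partial_1\cdots\partial_J(\partial_1+\dots+\partial_J)\psi\big](-e).$$
*If $g$ is admissible and $g+\mathcal D\psi>0$ almost everywhere, then $g+\mathcal D\psi$ is an admissible density with surplus $\nu_g+\psi$.*

Next we say what "generic" means. Let $\mathbb G$ be the set of everywhere positive $C^\infty$ densities for which all the seminorms $\int(1+|e|)|\partial^\alpha g|\,de$ are finite, with the topology of these seminorms. It is a $G_\delta$ subset of a separable Fréchet space, hence a Baire space. It contains the logit and probit densities.

Fix a smooth $\chi:\mathbb R^J\to[0,1]$ that equals one on the unit ball and vanishes outside the ball of radius two. A *probe* is a function
$$\psi(v)=\tfrac12(v-v_0)'Q(v-v_0)\,\chi\big((v-v_0)/r\big),$$
with rational $v_0$, rational $r>0$ and rational symmetric $Q\neq0$. List the probes as $\psi_1,\psi_2,\dots$.

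A *random perturbation* of $g_0\in\mathbb G$ is a series $g_0+\sum_i\xi_i\mathcal D\psi_i$ that converges almost surely to an element of $\mathbb G$, where the $\xi_i$ are independent and absolutely continuous. Uniform draws from sufficiently short intervals around zero give an example.

A subset of $\mathbb G$ is *negligible* if it is meager and every random perturbation of every $g_0$ avoids it almost surely. Countable unions of negligible sets are negligible.

### 2.2 Dynamic Program

The observed state is $x=(s,z)\in\mathbb X=\mathbb S\times\mathbb Z$. Here $\mathbb S\subset\mathbb R^k$ is compact and convex with nonempty interior, and $\mathbb Z$ is finite. Shocks are independent over time and independent of the states. Action $a$ moves the state according to a Markov kernel $F_a$.

Let $\mathbb C$ denote the continuous functions on $\mathbb X$, $\mathbb C^1$ those continuously differentiable in $s$, and $\mathbb M$ the continuous maps from $\mathbb X$ to $\mathbb R^k$. On these spaces $\nabla$ differentiates in $s$, and $\|\cdot\|$ is the supremum norm or the induced operator norm. We maintain one condition throughout.

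*Smooth transitions:* Each $F_a$ maps $\mathbb C$ into $\mathbb C$ and $\mathbb C^1$ into $\mathbb C^1$, with
$$\nabla F_av=K_a\nabla v+B_av \tag{1}$$
for bounded linear operators $K_a:\mathbb M\to\mathbb M$ and $B_a:\mathbb C\to\mathbb M$. Put $L=\max_a\|K_a\|$.

If the next state has a density that is jointly continuous, along with its gradient in $s$, we can take $K_a=0$. If the next $z$ is drawn independently of $s$, and the next $s$ is a smooth nonexpansive random function of the current one, we can take $B_a=0$ and $L\le1$.

A *structure* is a triple $(u,\beta,g)$ with utilities $u_a\in\mathbb C^1$, a discount factor $\beta\in[0,1)$ such that $\beta L<1$, and an admissible density. In both examples above, every $\beta<1$ qualifies. The value function is the unique $V\in\mathbb C$ that solves
$$V=c_A+\nu_g(y),\qquad\text{where}\quad c_a=u_a+\beta F_aV\quad\text{and}\quad y_j=c_j-c_A. \tag{2}$$
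The conditional choice probabilities (CCPs) are $P=(P_1,\dots,P_J)'=\rho_g(y)$ and $P_A=1-\sum_{j\le J}P_j$. For operators $T_a$ indexed by actions, we write $T_P=\sum_aP_aT_a$.

The econometrician observes $P$ and the kernels $F_a$. Two structures are *observationally equivalent* if they have the same CCPs. Tildes mark the objects of a rival structure, as in $\tilde y$ and $\tilde\nu=\nu_{\tilde g}$.

## 3 Identification

### 3.1 The Standard Representation

Define $\epsilon(p)=\nu_g(\rho_g^{-1}(p))-p'\rho_g^{-1}(p)$. Then (2) becomes $V=\sum_aP_au_a+\epsilon(P)+\beta F_PV$. The dual representation of Oğuz and Bray (2026) says that, for a bounded linear functional $w$,
$$w(V)=\lambda\Big(\sum_aP_au_a+\epsilon(P)\Big),\qquad\text{where}\quad\lambda=w+\beta\lambda F_P.$$
Given $\beta$, the data determine $\lambda$. But $\lambda$ is applied to $\epsilon$, an entire unknown function. With two alternatives, $\epsilon$ has a scalar argument and its derivative is a quantile function, for which Buchholz et al. (2021) derive an integral equation. We will remove $\epsilon$ altogether.

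### 3.2 Dual Representation

The first step is an envelope formula.

**Proposition 1.** *In every structure, $V\in\mathbb C^1$ and*
$$\nabla V=\sum_aP_a\nabla c_a. \tag{3}$$

Equation (3) is linear in $(u,V)$, and it involves $g$ only through the observed CCPs. It is the basis of all our results, and it can be written in dual form.

**Proposition 2.** *Fix $\bar\beta<1$ with $\bar\beta L<1$. There are a finite grid in $\mathbb X$ and bounded linear operators $N_a$ and $M_a$, depending only on $\bar\beta$ and the transitions, such that $\bar\beta\|N_a\|<1$ and*
$$\nabla F_av=N_a\nabla v+M_a\bar v,$$
*where $\bar v$ lists the values of $v\in\mathbb C^1$ on the grid. For every structure with $\beta\le\bar\beta$ and every bounded linear functional $w$ on $\mathbb M$,*
$$w(\nabla V)=\lambda(U),\qquad\text{where}\quad \lambda=w+\beta\lambda N_P\quad\text{and}\quad U=\sum_aP_a\big(\nabla u_a+\beta M_a\bar V\big). \tag{4}$$
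*If every $B_a$ is zero, then every $M_a$ is zero.*

*Proof.* Cover $\mathbb S$ with finitely many open balls of radius $\delta$, centered at points $s_i\in\mathbb S$. Let $\{h_i\}$ be a continuous partition of unity subordinate to this cover. The grid consists of the points $(s_i,z)$. Define
$$(Rm)(s,z)=\sum_ih_i(s)\int_0^1(s-s_i)'m\big(s_i+\tau(s-s_i),z\big)\,d\tau,\qquad (\Pi\bar v)(s,z)=\sum_ih_i(s)\,\bar v(s_i,z).$$
Then $v=R\nabla v+\Pi\bar v$ and $\|R\|\le\delta$. By (1), we may take $N_a=K_a+B_aR$ and $M_a=B_a\Pi$. For small $\delta$ we have $\bar\beta\|N_a\|<1$.

Equation (3) now reads $(I-\beta N_P)\nabla V=U$. At each state $N_P$ is a convex combination of the $N_a$, so $\beta\|N_P\|<1$. Thus $\lambda=w(I-\beta N_P)^{-1}$ is well defined, and $\lambda(U)=w(\nabla V)$. ∎

To recover the Jacobian $\nabla y$, let $w_{xji}(m)$ be the $i$th coordinate of $((N_j-N_A)m)(x)$, and let $\lambda_{xji}$ be its dual variable. For any continuous CCPs $P$, utilities $u$, discount factor $\beta\le\bar\beta$ and grid vector $\bar v$, define the $J\times k$ matrix function $\mathcal Y(P,u,\beta,\bar v)$ by
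$$\mathcal Y_{ji}(x)=\partial_i(u_j-u_A)(x)+\beta\big((M_j-M_A)\bar v\big)_i(x)+\beta\lambda_{xji}(U).$$
Here $U$ is as in (4), with $\bar v$ in place of $\bar V$. The last term is a coordinate of $\beta(N_j-N_A)(I-\beta N_P)^{-1}U$. Hence $\mathcal Y$ is continuous in $x$, and it is locally Lipschitz in $(P,\nabla u,\beta,\bar v)$ under supremum norms. Proposition 2 gives, for every structure with $\beta\le\bar\beta$,
$$\nabla y=\mathcal Y(P,u,\beta,\bar V). \tag{5}$$
Given the data, then, the density affects $\nabla y$ only through the finite vector $\bar V$.

The restrictions that we impose on (5) come from the symmetry of mixed partial derivatives.

**Proposition 3.** *For every structure, every $z$, every pair of coordinates $i,l$, and every smooth $\zeta$ with compact support in the interior of $\mathbb S$,*
$$\int\sum_{j\le J}P_j\,\big(\partial_iy_j\,\partial_l\zeta-\partial_ly_j\,\partial_i\zeta\big)\,ds=0. \tag{6}$$
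*If $P$ is continuously differentiable, then $(\nabla y)'\nabla P$ is symmetric at every interior state.*

Substituting (5) into (6) gives one equation for each $\zeta$, and none of these equations contains the shock density.

### 3.3 Identification of the Shock Distribution

The location and scale of the shocks are matters of normalization. We therefore call two observationally equivalent structures *affinely related* if there are constants $\sigma>0$, $b\in\mathbb R^J$ and $D\in\mathbb R$ such that, on all of $\mathbb X$,
$$\tilde y=\sigma y+b\qquad\text{and}\qquad\tilde\nu(\tilde y)=\sigma\nu(y)+D. \tag{7}$$

**Proposition 4.** *Suppose two structures are affinely related, and let $\hat g$ be the density of $\sigma e-b$ when $e\sim g$.*

1. *The distribution functions of $\tilde g$ and $\hat g$ agree on $-\tilde y(\mathbb X)$. The densities agree almost everywhere on the interior of that set.*
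2. *The structure $(\tilde u,\tilde\beta,\hat g)$ also generates $P$.*
3. *If $\tilde\beta=\beta$ and $\tilde u_A=\sigma u_A$, then $\tilde u_j=\sigma u_j+b_j$ for all $j\le J$.*

The restriction to $-\tilde y(\mathbb X)$ is unavoidable. By Lemma 1, small perturbations supported away from that set leave the CCPs unchanged.

Here is our main result.

**Theorem 1.** *Fix the transitions and a family of utilities that satisfies the following condition.*

*Parametric utility: The family is $\{u^\theta:\theta\in\Theta\}$, where $\Theta$ is a countable disjoint union of open subsets of Euclidean spaces, and each map $\theta\mapsto u^\theta_a$ is locally Lipschitz into $\mathbb C^1$.*

*Then there is a negligible set $\mathbb G_1\subset\mathbb G$ with the following property. Take any structure $(u^\theta,\beta,g)$ with $g\in\mathbb G\setminus\mathbb G_1$ whose CCPs satisfy the next condition.*

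*Richness: The set $\mathbb U$ of interior states at which $\nabla P$ has rank at least two is dense in $\mathbb X$. Any two connected components of $\mathbb U$ are joined by a finite chain of components in which consecutive members have at least two CCP vectors in common.*

*Then every observationally equivalent structure $(u^{\tilde\theta},\tilde\beta,\tilde g)$ is affinely related to it.*

The rival density $\tilde g$ can be any admissible density, and the exceptional set is the same for all $(\theta,\beta)$. By part 2 of Proposition 4, the identified set of $(\theta,\beta)$ is the one that would obtain if $g$ were known up to location and scale.

Richness is a property of the data, and it holds whenever $\mathbb U$ is dense and connected. It requires $A\ge3$ and $k\ge2$, but $k$ need not grow with $A$. The utility family can be large: it may contain all polynomials, or all softplus networks of every width and depth.

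The argument runs as follows. A rival must make $(\nabla\tilde y)'\,\nabla^2\nu_g(y)\,\nabla y$ symmetric at every state. A narrow probe changes the Hessian in the middle of this product, while (5) shows that it barely changes the two outer factors. The rival has only finitely many numbers with which to restore symmetry. So for generic $g$ the rival must satisfy $\nabla\tilde y\propto\nabla y$, which makes the product symmetric for every Hessian.

### 3.4 Identification of the Discount Factor

Abbring and Daljord (2020) and Komarova et al. (2018) study the identification of $\beta$ when the shock distribution is known. We can dispense with that knowledge.

**Theorem 2.** *In the setting of Theorem 1, suppose $u_A^\theta=0$ for all $\theta$. There is a negligible set $\mathbb G_2\subset\mathbb G$ with the following property. Take any structure $(u^\theta,\beta,g)$ with $g\in\mathbb G\setminus\mathbb G_2$ that satisfies richness and the next condition.*

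*Responsiveness: For every allowed discount factor $\tilde\beta\ne\beta$, the operator*
$$\varphi\mapsto\Big((F_j-F_A)(I-\tilde\beta F_A)^{-1}(I-\beta F_P)^{-1}\varphi(P)\Big)_{j\le J},$$
*defined on the continuous functions $\varphi$ of the CCP vector, has infinite rank.*

*Then every observationally equivalent structure $(u^{\tilde\theta},\tilde\beta,\tilde g)$ is affinely related to it, has $\tilde\beta=\beta$, and has $u_j^{\tilde\theta}=\sigma u_j^\theta+b_j$ for all $j\le J$.*

Responsiveness holds if $P$ is injective and some $F_j-F_A$ has infinite rank. In that case $\varphi(P)$ ranges over all of $\mathbb C$, and the two inverses are bijections of $\mathbb C$. Some such condition is needed, since $\beta$ has no effect on choices when the transitions do not depend on the action.

### 3.5 Identification for Every Density

Genericity can be dropped when the effect of $s$ on utility is known, as when $s$ lists prices and utility is measured in money.

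**Theorem 3.** *Let $A\ge2$, let every $B_a$ be zero, and let $\beta$ be known. Suppose $u_a(s,z)=r_a(s,z)+h_a(z)$, where $r$ is known and $h$ is unrestricted. Suppose any two slices $\mathbb S\times\{z\}$ are joined by a chain of slices in which consecutive members share a CCP vector. Then, whatever their admissible densities, any two observationally equivalent structures of this form are affinely related with $\sigma=1$.*

*Proof.* Since $M_a=0$ and $\nabla u=\nabla r$, equation (5) gives $\nabla\tilde y=\nabla y$. Both $\tilde y-y$ and $\tilde\nu(\tilde y)-\nu(y)$ therefore have zero gradient, and are constant on each slice. Both depend on $x$ only through $P(x)$, because $\rho_g$ and $\rho_{\tilde g}$ are injective. So the constants agree along each chain. ∎

Unlike a classical special regressor, $s$ may be serially correlated here, and so may shift every continuation value.

## 4 Examples

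### 4.1 An Identified Model

Let $A=3$ and $\mathbb X=[0,1]^2$. The true utilities are $u_1=\theta s_1$, $u_2=\theta s_2$ and $u_3=0$, with $\theta\ne0$. Alternatives 1 and 2 move the state to $s/4+\xi$, and alternative 3 resets it to $\xi$, where $\xi$ is uniform on $[0,3/4]^2$. The econometrician knows only that $u_3=0$ and that $u_1$ and $u_2$ are polynomials.

Here $B_a=0$, $K_3=0$ and $L=1/4$. Equation (3) gives $\|\nabla V\|\le4|\theta|/3$, so each row of $\nabla y-\theta I$ has length at most $|\theta|/3$. Hence $y$ is injective and has an invertible Jacobian.

The Hessian $\nabla^2\nu_g$ is positive definite, because each directional second derivative integrates the positive function $g$ against a nonzero nonnegative measure. So richness holds. Responsiveness also holds, because $F_1-F_3$ preserves the degree of every nonconstant polynomial.

For generic $g$, the data therefore reveal $\beta$. Up to location and scale, they also reveal the utilities and the density on an open set. Both state variables enter both the utilities and the transitions.

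### 4.2 Unidentified Models

The next result shows that the rank of two in Theorem 1 cannot be lowered. Case (a) is a multinomial counterpart of the finding of Norets and Tang (2014) that finite state spaces yield only set identification.

**Proposition 5.** *Assume parametric utility, and take any structure $(u^\theta,\beta,g)$ with $g\in\mathbb G$. Suppose one of the following holds.*

*(a) There is no continuous state variable, and $P$ is injective.*

*(b) We have $k=1$, $|\mathbb Z|=1$ and $B_a=0$. The derivative of $y_1$ never vanishes. The maps $\theta\mapsto u_a^\theta$ on $\Theta$ and $F_a$ on $\mathbb C^1$ are continuous into $C^A(\mathbb S)$.*

*Then every $(\tilde\theta,\tilde\beta)$ sufficiently close to $(\theta,\beta)$ generates the same CCPs under some admissible $\tilde g$.*

## 5 Conclusion

The shock distribution enters the level of Bellman's equation through the unknown function $\epsilon$, but it enters the gradient only through observed choice probabilities. Solving the gradient equation therefore separates the value function from the distribution, up to finitely many constants. We have drawn four conclusions:

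- With rich CCPs and parametric utility, the distribution is generically identified up to location and scale, wherever the data reach it (Theorem 1).
- With responsive transitions and $u_A=0$, the discount factor is generically point identified too (Theorem 2).
- With a known discount factor and known price effects, identification can hold for every density (Theorem 3).
- With fewer than two continuous states, identification can fail for every density in $\mathbb G$ (Proposition 5).

These results have limits. The negligible set depends on the utility family, and it may contain any particular density, including the logit. Identification also does not imply stable estimation: polynomials are dense among the unrestricted utilities for which identification fails. Equation (6) suggests an estimator that solves one dual fixed point per test function and discount factor, but we have not developed its sampling theory. Nor do we compute the multinomial identified set when the state space is finite.

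## Appendix

### A Auxiliary Lemmas

Write $\nu_0(v)=\max(0,v_1,\dots,v_J)$. For $g,g^\dagger\in\mathbb G$, put
$$d(g,g^\dagger)=\|\nu_g-\nu_{g^\dagger}\|+\|\rho_g-\rho_{g^\dagger}\|.$$

**Lemma 2.** *The distance $d$ is finite and continuous on $\mathbb G\times\mathbb G$. For $r\ge1$, the derivative $\nabla^r\nu_g$ is bounded and depends continuously on $g$ in the supremum norm. Under parametric utility, every $(g,\theta,\beta)$ has a neighborhood on which $V$, $y$ and $P$ are bounded and Lipschitz, in the supremum norm, with respect to $d(g,g^\dagger)+|\theta-\theta^\dagger|+|\beta-\beta^\dagger|$.*

*Proof.* We have
$$\nu_g(v)-\nu_{g^\dagger}(v)=\int\big(\nu_0(v+e)-\nu_0(v)\big)(g-g^\dagger)(e)\,de,$$
which is at most $\int|e|\,|g-g^\dagger|\,de$ in absolute value. Also $\rho_g(v)=\int\nabla\nu_0(v^*)\,g(v^*-v)\,dv^*$, and $\nabla\nu_0$ is bounded. Derivatives of $\rho_g$ are therefore bounded by multiples of the $L^1$ norms of derivatives of $g$, and the same holds for differences. This proves the first two claims.

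The Bellman operator is a $\beta$-contraction, so $V$ is locally bounded and
$$(1-\beta)\|V-V^\dagger\|\le\max_a\|u_a-u_a^\dagger\|+|\beta-\beta^\dagger|\,\|V^\dagger\|+\|\nu_g-\nu_{g^\dagger}\|.$$
The claim for $y$ follows from (2). The claim for $P=\rho_g(y)$ follows from the local bound on $\nabla^2\nu_g$. ∎

**Lemma 3.** *Let $Y$ and $\tilde Y$ be $J\times k$ matrices, with $Y$ of rank at least two. If $\tilde Y'QY$ is symmetric for every symmetric $Q$, then $\tilde Y$ is a scalar multiple of $Y$.*

*Proof.* Taking $Q=vv'$ shows that $\tilde Y'v=\sigma(v)Y'v$ for some scalar $\sigma(v)$ whenever $Y'v\ne0$. If $Y'v_1$ and $Y'v_2$ are independent, applying this to $v_1+v_2$ gives $\sigma(v_1)=\sigma(v_2)$. If they are nonzero and dependent, compare each with a third vector whose image is independent of theirs. So $\sigma$ is constant on the dense set where $Y'v\ne0$. ∎

**Lemma 4.** *Let $\Omega$ be a countable disjoint union of locally compact subsets of Euclidean spaces, and let $\mathbb B\subset\mathbb G\times\Omega$. Suppose each point of $\mathbb B$ has a neighborhood $\mathcal O\times\mathcal W$, with $\mathcal O$ open and $\mathcal W\subset\mathbb R^n$ compact, that carries the following objects:*

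1. *a continuous map $E:\mathcal O\times\mathcal W\to\mathbb R^{n+1}$ that vanishes at the points of $\mathbb B$;*
2. *distinct probes $\psi_{(1)},\dots,\psi_{(n+1)}$ and a constant $C$ such that any two zeros $(g,\omega)$ and $(g^\dagger,\omega^\dagger)$ of $E$ with $g^\dagger-g=\sum_i\gamma_i\mathcal D\psi_{(i)}$ satisfy $|\gamma|\le C|\omega-\omega^\dagger|$.*

*Then the projection of $\mathbb B$ onto $\mathbb G$ is negligible.*

*Proof.* The space $\mathbb G\times\Omega$ is second countable, so countably many of these neighborhoods cover $\mathbb B$. It suffices to treat the set
$$\mathcal Z=\{g\in\mathcal O:E(g,\omega)=0\text{ for some }\omega\in\mathcal W\}.$$
It is closed in $\mathcal O$, because $\mathcal W$ is compact.

Fix any function $g_1$, and let $\Gamma$ be the set of $\gamma$ for which $g_1+\sum_i\gamma_i\mathcal D\psi_{(i)}\in\mathcal Z$. Choose a corresponding $\omega(\gamma)$ for each $\gamma\in\Gamma$. By the second hypothesis, $\gamma\mapsto\omega(\gamma)$ is injective and has a Lipschitz inverse. So $\Gamma$ is a Lipschitz image of a subset of $\mathbb R^n$, and it has Lebesgue measure zero in $\mathbb R^{n+1}$.

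If $g_1\in\mathcal O$, all small $\gamma$ keep the density in $\mathcal O$. Thus $\mathcal Z$ has empty interior and is nowhere dense. For a random perturbation, condition on all coefficients except those of the $n+1$ chosen probes. The conditional probability of $\mathcal Z$ is then zero. ∎

### B Proofs

**Proof of Lemma 1.** Let $\mathcal L=(-1)^A\partial_1\cdots\partial_J(\partial_1+\dots+\partial_J)$. Almost everywhere, $\sum_j\partial_j\nu_0=1-\mathbf 1\{v<0\}$. As distributions, $\partial_1\cdots\partial_J\mathbf 1\{v<0\}=(-1)^J\delta_0$. Hence $\mathcal L\nu_0=\delta_0$, and
$$\int\nu_0(v+e)\,\mathcal D\psi(e)\,de=(\nu_0*\mathcal L\psi)(v)=\psi(v).$$
Finally, $\mathcal D\psi$ has compact support and integrates to zero. ∎

**Proof of Proposition 1.** Run value iteration from $V_0=0$, and let $P^n$ be the CCPs induced by $V_n$. Then $V_n\to V$ and $P^n\to P$ uniformly. By induction and the chain rule, each $V_n$ lies in $\mathbb C^1$, and
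$$\nabla V_{n+1}=\sum_aP^n_a\big(\nabla u_a+\beta B_aV_n+\beta K_a\nabla V_n\big).$$
Since $\beta L<1$, a unique $m\in\mathbb M$ solves $m=\sum_aP_a(\nabla u_a+\beta B_aV+\beta K_am)$. Subtracting gives
$$\|\nabla V_{n+1}-m\|\le\beta L\|\nabla V_n-m\|+o(1).$$
So $\nabla V_n\to m$ uniformly. Hence $V\in\mathbb C^1$ and $\nabla V=m$, which with (1) gives (3). ∎

**Proof of Proposition 3.** For a $C^1$ function $f$ and a smooth test function $\zeta$, integration by parts gives
$$\int(\partial_if\,\partial_l\zeta-\partial_lf\,\partial_i\zeta)\,ds=0. \tag{8}$$
By (3), $\nabla(V-c_A)=\sum_jP_j\nabla y_j$. So (8) with $f=V-c_A$ is (6).

By approximation, (8) also holds for compactly supported $C^1$ test functions. If $P$ is $C^1$, apply (8) to $f=y_j$ and the test function $P_j\zeta$. Sum over $j$ and subtract (6) to get
$$\int\zeta\sum_j(\partial_iy_j\,\partial_lP_j-\partial_ly_j\,\partial_iP_j)\,ds=0.$$
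The sum is continuous and $\zeta$ is arbitrary, so the sum vanishes. ∎

**Proof of Proposition 4.** At $-\tilde y(x)$, both distribution functions equal $P_A(x)$. Differentiating them on the interior of $-\tilde y(\mathbb X)$ completes part 1.

The surplus of $\hat g$ is $\hat\nu(v)=\sigma\nu((v-b)/\sigma)$. By (7), $\hat\nu(\tilde y)=\tilde\nu(\tilde y)-D$ and $\nabla\hat\nu(\tilde y)=P$. So $\tilde V-D/(1-\tilde\beta)$ solves (2) for $(\tilde u,\tilde\beta,\hat g)$, with index $\tilde y$ and CCPs $P$. This proves part 2.

Under the hypotheses of part 3, (2) and (7) give $\tilde V-\sigma V=\beta F_A(\tilde V-\sigma V)+D$. So $\tilde V-\sigma V$ is constant, and $F_j-F_A$ annihilates it. The claim now follows from $\tilde y=\sigma y+b$. ∎

**Proof of Theorem 1.** Fix a rational $\bar\beta<1$ with $\bar\beta L<1$, together with its grid. Let $\omega=(\theta,\beta,\tilde\theta,\tilde\beta,\bar v)$ range over all parameters with $\beta,\tilde\beta\le\bar\beta$ and all grid vectors $\bar v$. Given $(g,\omega)$, let $V$, $y$ and $P$ belong to the structure $(u^\theta,\beta,g)$, and put
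$$Y=\nabla y=\mathcal Y(P,u^\theta,\beta,\bar V),\qquad \tilde Y=\mathcal Y(P,u^{\tilde\theta},\tilde\beta,\bar v).$$
Call $(g,\omega)$ *spurious* if both of the following hold:

- $\tilde Y'\,\nabla^2\nu_g(y)\,Y$ is symmetric at every interior state.
- At some interior state $x_0$, the matrix $Y$ has rank at least two and $\tilde Y$ is not a scalar multiple of $Y$.

We first use Lemma 4 to show that the densities of spurious pairs form a negligible set.

*Step 1: The equations.* Take a spurious pair $(g_0,\omega_0)$, and let $n$ be the dimension of $\omega_0$. For coordinates $i,l$ and a symmetric matrix $Q$, write
$$\mathcal A_x[Q]=\big(\tilde Y(x)'QY(x)\big)_{il}-\big(\tilde Y(x)'QY(x)\big)_{li}.$$
By Lemma 3, we can choose $i$, $l$ and a rational $Q$ with $\mathcal A_{x_0}[Q]>2$ at $(g_0,\omega_0)$. This inequality persists on a ball around $x_0$.

Since $Y(x_0)\neq0$, the index $y$ takes infinitely many values on that ball. So the ball contains interior states $x_1,\dots,x_{n+1}$ whose indices under $(g_0,\omega_0)$ are distinct. Call these indices $y^0_1,\dots,y^0_{n+1}$. Keeping the states fixed, define
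$$E_p(g,\omega)=\mathcal A_{x_p}\big[\nabla^2\nu_g(y(x_p))\big],\qquad p=1,\dots,n+1,$$
where $\mathcal A$ and $y$ are computed at $(g,\omega)$. The map $E$ vanishes at every spurious pair.

*Step 2: The leading term.* By Lemma 2 and the Lipschitz property of $\mathcal Y$, the functions $y$, $Y$ and $\tilde Y$ are bounded and Lipschitz in $d(g,g^\dagger)+|\omega-\omega^\dagger|$ on a neighborhood of $(g_0,\omega_0)$. The second and third derivatives of $\nu_g$ are bounded there too. Hence there is a constant $C_1$ such that any two pairs in this neighborhood satisfy
$$\Big|E_p(g^\dagger,\omega^\dagger)-E_p(g,\omega)-\mathcal A^\dagger_{x_p}\big[\nabla^2(\nu_{g^\dagger}-\nu_g)(y^\dagger(x_p))\big]\Big|\le C_1\big(d(g,g^\dagger)+|\omega-\omega^\dagger|\big). \tag{9}$$
Indeed, the expression inside the bars is $\mathcal A^\dagger_{x_p}[\nabla^2\nu_g(y^\dagger(x_p))]-\mathcal A_{x_p}[\nabla^2\nu_g(y(x_p))]$. In particular, $E$ is continuous.

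*Step 3: The probes.* Let $\psi_{(p)}$ be the probe with matrix $Q$, radius $r$, and a rational center within $r/2$ of $y_p^0$. As $r\to0$, the supports become disjoint, and the probes and their gradients are $O(r)$. Choose $r$ so small that the supports are disjoint and $\psi=\sum_p\gamma_p\psi_{(p)}$ satisfies
$$C_1\big(\|\psi\|+\|\nabla\psi\|\big)\le\tfrac12\max_p|\gamma_p|\qquad\text{for all }\gamma .$$
Now shrink the neighborhood to a product $\mathcal O\times\mathcal W$ on which $|y(x_p)-y^0_p|<r/2$ and $\mathcal A_{x_p}[Q]>1$ for all $p$. Shrinking preserves (9) with the same $C_1$.

Take two zeros of $E$ in $\mathcal O\times\mathcal W$ with $g^\dagger-g=\mathcal D\psi$. Lemma 1 gives $\nu_{g^\dagger}-\nu_g=\psi$, whose Hessian at $y^\dagger(x_p)$ is $\gamma_pQ$. So (9) yields
$$\max_p|\gamma_p|\le\tfrac12\max_p|\gamma_p|+C_1|\omega-\omega^\dagger| .$$
This is the inequality that Lemma 4 requires. Let $\mathbb G_1$ be the union of the resulting negligible sets over all rational $\bar\beta$.

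*Step 4: Proportional Jacobians.* Let $g\notin\mathbb G_1$, and take a rival structure with the same rich CCPs. Choose $\bar\beta\ge\max(\beta,\tilde\beta)$, and let $\bar v$ list the rival's value function on the grid. By (5), $\tilde Y=\nabla\tilde y$.

The common CCPs are $C^1$, with $\nabla P=\nabla^2\nu_g(y)Y$. Proposition 3, applied to the rival, shows that $\tilde Y'\nabla^2\nu_g(y)Y$ is symmetric. The pair $(g,\omega)$ is not spurious, and $Y$ has rank at least two on $\mathbb U$. Therefore
$$\nabla\tilde y=\sigma(x)\nabla y\qquad\text{on }\mathbb U.$$

*Step 5: The affine relation.* Near a point of $\mathbb U$, choose two components $y_j$ and $y_{j^*}$ with independent gradients, and complete them to $C^1$ coordinates on a box. In these coordinates, $d\tilde y_j=\sigma\,dy_j$ shows that $\tilde y_j$ depends only on the first coordinate. So does its derivative $\sigma$. By the same argument, $\sigma$ depends only on the second coordinate. Thus $\sigma$ is locally constant, and $\tilde y=\sigma y+b$ on each component of $\mathbb U$.

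Both $y$ and $\tilde y$ are injective functions of $P$. Two components that share two CCP vectors therefore have the same $(\sigma,b)$. By richness and continuity, one pair $(\sigma,b)$ works on all of $\mathbb X$.

Take two states with different CCPs. Strict convexity of $\nu$ and $\tilde\nu$ implies that the difference in $P$ has a positive inner product with both the difference in $y$ and the difference in $\tilde y$. So $\sigma>0$.

Finally, $\tilde\nu(\tilde y)-\sigma\nu(y)$ has zero gradient and depends on $x$ only through $P(x)$. The same chains show that it is constant. This proves (7). ∎

**Proof of Theorem 2.** Suppose a rival is affinely related to the true structure. Since $u_A=\tilde u_A=0$, (2) and (7) give
$$(I-\tilde\beta F_A)\tilde V/\sigma=(I-\beta F_A)V+D/\sigma .$$
Up to an additive constant, it follows that
$$\beta V-\tilde\beta\tilde V/\sigma=(\beta-\tilde\beta)(I-\tilde\beta F_A)^{-1}V.$$
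Substituting this into $\tilde y=\sigma y+b$ gives, for every $j\le J$,
$$(\beta-\tilde\beta)(F_j-F_A)(I-\tilde\beta F_A)^{-1}V+u_j^\theta-\big(u_j^{\tilde\theta}-b_j\big)/\sigma=0. \tag{10}$$

Now let $\omega=(\theta,\beta,\tilde\theta,\tilde\beta,\sigma,b)$ range over the parameters with $\tilde\beta\neq\beta$ and $\sigma>0$. Let $\mathbb B$ contain the pairs $(g,\omega)$ for which $(u^\theta,\beta,g)$ is responsive and (10) holds. We verify the hypotheses of Lemma 4 at a point $(g_0,\omega_0)\in\mathbb B$, where $\omega_0$ has dimension $n$.

The probes with $Q=I$ are multiples of translates and dilates of one function with positive integral. By convolution and Riemann sums, their span is dense in the continuous functions on the compact set $y(\mathbb X)$. The continuous functions of $y$ are exactly the continuous functions of $P$. A bounded operator of infinite rank also has infinite rank on any dense subspace.

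By responsiveness, we can therefore choose probes $\psi_{(1)},\dots,\psi_{(n+1)}$, states $x_p$ and alternatives $j_p$ so that the $(n+1)\times(n+1)$ matrix
$$\mathcal J_{pq}=(\beta-\tilde\beta)\Big[(F_{j_p}-F_A)(I-\tilde\beta F_A)^{-1}(I-\beta F_P)^{-1}\psi_{(q)}(y)\Big](x_p) \tag{11}$$
is invertible at $(g_0,\omega_0)$. Let $E_p$ be the left side of (10) at $(x_p,j_p)$. By Lemma 2, near $(g_0,\omega_0)$ the map $E$ is continuous, and it is Lipschitz in $\omega$ uniformly in $g$.

Hold $\omega$ fixed, and let $g^\dagger=g+\mathcal D\psi$ with $\psi=\sum_q\gamma_q\psi_{(q)}$. Put $P^*=\int_0^1\rho_g(y+\tau(y^\dagger-y))\,d\tau$. Subtracting the two Bellman equations gives
$$V^\dagger-V=\beta F_{P^*}(V^\dagger-V)+\psi(y^\dagger).$$
Hence $E(g^\dagger,\omega)-E(g,\omega)=\mathcal J^*\gamma$, where $\mathcal J^*$ is (11) with $(P^*,y^\dagger)$ in place of $(P,y)$. By Lemma 2, the matrices $\mathcal J^*$ have uniformly bounded inverses on a small enough neighborhood.

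If $(g,\omega)$ and $(g^\dagger,\omega^\dagger)$ are both zeros of $E$ in that neighborhood, then
$$|\mathcal J^*\gamma|=\big|E(g^\dagger,\omega)-E(g^\dagger,\omega^\dagger)\big|\le C|\omega-\omega^\dagger| .$$
So Lemma 4 applies.

Let $\mathbb G_2$ be the union of $\mathbb G_1$ and the projection of $\mathbb B$. Outside $\mathbb G_2$, Theorem 1 gives (7) and hence (10), which forces $\tilde\beta=\beta$. Part 3 of Proposition 4 completes the proof. ∎

**Proof of Proposition 5.** In each case we choose a function $\tilde V$. We then put $\tilde c_a=u_a^{\tilde\theta}+\tilde\beta F_a\tilde V$ and $\tilde y_j=\tilde c_j-\tilde c_A$, and define the residuals
$$\alpha=\tilde V-\tilde c_A-\nu_g(\tilde y),\qquad \pi=P-\rho_g(\tilde y).$$
It suffices to find functions $\psi$, supported in a fixed compact set and tending to zero in $C^A$ as $(\tilde\theta,\tilde\beta)\to(\theta,\beta)$, such that
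$$\psi(\tilde y)=\alpha\qquad\text{and}\qquad\nabla\psi(\tilde y)=\pi. \tag{12}$$
Then $\tilde g=g+\mathcal D\psi$ is eventually positive. By Lemma 1, $\tilde V$ solves (2) under $\tilde g$, with CCPs $P$.

*Case (a).* Take $\tilde V=V$, so that $\tilde y\to y$, $\alpha\to0$ and $\pi\to0$. The finitely many points $y(x)$ are distinct. For a small fixed $r$, the following function eventually satisfies (12):
$$\psi(v)=\sum_x\chi\big((v-y(x))/r\big)\big[\alpha(x)+\pi(x)'(v-\tilde y(x))\big].$$

*Case (b).* Let $\tilde V$ agree with $V$ at the left endpoint of $\mathbb S$ and have derivative $(I-\tilde\beta K_P)^{-1}\sum_aP_a\nabla u^{\tilde\theta}_a$. Then $\nabla\tilde V=\sum_aP_a\nabla\tilde c_a$, which implies
$$d\alpha/ds=\pi'\,d\tilde y/ds. \tag{13}$$
As the parameters converge, $\tilde V\to V$ in $\mathbb C^1$. So $\tilde y\to y$ and $\pi\to0$ in $C^A$. By (13), $\alpha\to0$ in $C^A$ too.

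The derivative of $\tilde y_1$ is eventually bounded away from zero. So we can define functions $q_1,\dots,q_J$ on the range of $\tilde y_1$ by
$$q_j(\tilde y_1)=\pi_j\quad(j\ge2),\qquad q_1(\tilde y_1)=\alpha-\sum_{j\ge2}\pi_j\tilde y_j .$$
Extend them to $\mathbb R$ with their endpoint Taylor polynomials of order $A$. For a large fixed $r$, put
$$\psi(v)=\chi(v/r)\Big[q_1(v_1)+\sum_{j\ge2}q_j(v_1)v_j\Big].$$
Then $\psi\to0$ in $C^A$. By construction, $\psi(\tilde y)=\alpha$ and $\partial_j\psi(\tilde y)=\pi_j$ for $j\ge2$. Differentiating the first identity in $s$ and using (13) gives $\partial_1\psi(\tilde y)=\pi_1$, because $d\tilde y_1/ds\neq0$. So (12) holds. ∎
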